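\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{mathtools}

\title{A Short Proof of the Non-Dichotomy for CSPs of Stable $\omega$-Categorical Structures}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Non-Dichotomy for Stable $\omega$-Categorical CSPs}
\authorrunning{Claude}
\Copyright{Claude}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\DTIME}{\operatorname{DTIME}}
\newcommand{\struct}[1]{\mathfrak{#1}}

\begin{document}
\maketitle

\begin{abstract}
Bodirsky, Bradley-Williams, Hrushovski, and Spiess showed that stable $\omega$-categorical graphs have continuum many ages. They deduced that the CSP of a stable $\omega$-categorical template can be NP-complete, undecidable, or decidable beyond any prescribed time bound. We give a short proof of these results, for the same templates. Stability is obtained by counting vertices and edges, without dimension independence or counting of types. The ages are separated by copies of a tree glued along its pendant vertices, without graphs of high girth and chromatic number. The parameters of the construction are given by one explicit series, without Baire category. The proof also shows that every Turing degree contains the CSP of a stable $\omega$-categorical structure.
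\end{abstract}

\noindent\textbf{AI disclosure.} The proofs and the text of this paper were produced by an AI system.

\section{Introduction}
For a structure $\struct{B}$ with a finite relational signature, $\CSP(\struct{B})$ is the problem of deciding whether a given finite structure has a homomorphism to the \emph{template} $\struct{B}$. If the template is finite, this problem is in P or NP-complete~\cite{Bulatov17,Zhuk20}. If it is only $\omega$-categorical, the problem can be undecidable~\cite{BN06}. Bodirsky, Bradley-Williams, Hrushovski, and Spiess~\cite{BBHS} recently proved that this remains true for stable $\omega$-categorical templates. We give a simpler proof of their main results \cite[Theorems~3--5 and Corollary~6]{BBHS}, the first of which is purely model-theoretic.

\begin{theorem}\label{thm:ages}
Some family of $2^{\aleph_0}$ countable stable $\omega$-categorical graphs has pairwise distinct ages.
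\end{theorem}

The graphs in question are Hrushovski's graphs $\struct{M}_\alpha$~\cite{Hrushovski88}, which depend on an irrational number $\alpha>1$. Let $\struct{B}_\alpha$ be the expansion of $\struct{M}_\alpha$ by the relation $N$ that holds between distinct non-adjacent vertices. Expanding a finite graph $\struct{G}$ in the same way gives an instance $\struct{X}_{\struct{G}}$ of $\CSP(\struct{B}_\alpha)$. Instances of this form are called \emph{complete}.

\begin{theorem}\label{thm:undecidable}
Countable stable $\omega$-categorical structures with two binary relations have $2^{\aleph_0}$ different CSPs, of which only countably many are decidable. Moreover, every Turing degree contains such a CSP.
\end{theorem}

The statement about Turing degrees is a by-product of our proof and does not appear in~\cite{BBHS}. In the next theorem, running time is measured in the number $n$ of variables of the instance.

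\begin{theorem}\label{thm:hierarchy}
Let $t\colon\NN\to\NN$ be time-constructible with $t(n)\ge n$. For some computable irrational $\alpha\in(1,3/2)$, the structure $\struct{B}_\alpha$ is stable and $\omega$-categorical, and $\CSP(\struct{B}_\alpha)$ is decidable but not in $\DTIME(t)$, even when restricted to complete instances.
\end{theorem}

\begin{corollary}[Non-dichotomy]\label[corollary]{cor:regimes}
Among the CSPs of countably infinite stable $\omega$-categorical structures with at most two binary relations, one is NP-complete, one is decidable but not in NP, and one is undecidable. The first two can be taken to be $\CSP(\struct{M}_\alpha)$ and $\CSP(\struct{B}_\alpha)$ for a single computable irrational~$\alpha$.
\end{corollary}

We keep the plan of~\cite{BBHS}: construct $\struct{M}_\alpha$, separate the ages by \emph{switch graphs}, and test membership in the age by complete instances. (There, \Cref{thm:ages} and the core of the switch lemma are traced to a Bachelor thesis project of Noah Pahlke.) We replace the three substantial steps of that plan.

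\begin{enumerate}[(1)]
\item \textbf{Stability.} The stability of $\struct{M}_\alpha$ is due to Hrushovski~\cite{Hrushovski88}; see also~\cite{Herwig95,Wagner94}. The proof in \cite[Appendix~C]{BBHS}, which follows Wagner, develops relative dimension over infinite sets, shows that independent closed sets are freely amalgamated, and counts types in a saturated model. We exclude the order property directly, using only finite subgraphs of $\struct{M}_\alpha$. The closures of all pairs from a sequence of length $n$ span $O(n)$ vertices and edges. Hence each closure splits into a left and a right half, and the halves can be put together in the opposite order.

\item \textbf{Separation.} The switch graphs of~\cite{BBHS} are minimal dense subgraphs of Erd\H{o}s's graphs of high girth and high chromatic number. Ours are explicit free amalgams of copies of one tree. They belong to the age by the amalgamation lemma, which is needed anyway.

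\item \textbf{Parameters.} In~\cite{BBHS}, suitable $\alpha$ come from a Baire category argument, which is then made effective for \Cref{thm:hierarchy}. We write down a parameter $\alpha_s$ for each binary sequence $s$. The switch graphs read off the bits of $s$, and all three theorems follow from this.
\end{enumerate}

Several ingredients have earlier sources. The amalgamation lemma is Hrushovski's, and we only shorten the calculation found in \cite[Appendix~B]{BBHS}, which follows Evans~\cite{EvansBonn}. \Cref{lem:linear} applies the familiar principle that each minimal extension costs a fixed amount of predimension, as used for generic structures and sparse random graphs~\cite{BS96,Bobkov17,SS88}. Trees with evenly distributed leaves are Kikyo's \emph{twigs}~\cite{Kikyo18,Kikyo23}. A lacunary series giving one suitable parameter is due to Pantano; see \cite[Appendix~G]{BBHS}.

From the literature we use only the theorems of Ryll-Nardzewski, Fra\"{\i}ss\'e, and Ramsey (also in its canonical form), and the NP-completeness of $3$-colouring. We do not revisit the supplementary results of~\cite{BBHS}, namely a $\Sigma_2^{\mathrm P}$ upper bound for certain parameters and the complexity of $\CSP(\struct{M}_\alpha)$ for $\alpha>3/2$. They are not needed for the statements above.

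\subsection*{Outline}
\Cref{sec:prelim} states the classical tools. \Cref{sec:predimension} constructs $\struct{M}_\alpha$ and proves that it is $\omega$-categorical and stable. \Cref{sec:ages} gives the parameters and the switch graphs, and \Cref{sec:csp} derives the results on CSPs.

\section{Preliminaries}\label{sec:prelim}
Throughout, $\NN=\{0,1,2,\ldots\}$.

\paragraph*{Graphs and instances.}
Graphs are simple and undirected. A set of vertices also stands for the subgraph it induces. A finite graph $X$ has $|X|$ vertices and $e(X)$ edges. The \emph{age} of a graph is the class of finite graphs isomorphic to one of its induced subgraphs. CSP instances are encoded by their adjacency matrices, so an instance with $n$ variables has size $\Theta(n^2)$.

\paragraph*{Categoricity and stability.}
By the theorem of Ryll-Nardzewski, a countable structure is $\omega$-categorical exactly when its automorphism group has finitely many orbits on $n$-tuples for each $n$ \cite[Theorem~7.3.1]{Hod93}. A structure is \emph{stable} if no model of its theory contains tuples $\bar a_i,\bar b_i$, for $i\in\NN$, such that some formula $\varphi$ satisfies
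\begin{equation}\label{eq:order}
  \varphi(\bar a_i;\bar b_j)\iff i<j .
\end{equation}
Such tuples always lie in a countable model. For an $\omega$-categorical structure it therefore suffices to exclude them in the structure itself. Both properties are preserved when a definable relation such as $N$ is added.

\paragraph*{Canonical colourings.}
We use the following extension of Ramsey's theorem for pairs.

\begin{theorem}[Erd\H{o}s--Rado~\cite{ER50}]\label{thm:ER}
Let $f$ be any function on the pairs $i<j$ of natural numbers. There is an infinite set $I\subseteq\NN$ such that, on pairs from $I$, the function $f$ is of one of four kinds:
\begin{itemize}
\item \emph{constant};
\item \emph{left}: $f(i,j)=f(k,l)$ if and only if $i=k$;
\item \emph{right}: $f(i,j)=f(k,l)$ if and only if $j=l$;
\item \emph{injective}.
\end{itemize}
\end{theorem}

The kind is retained on infinite subsets of $I$, so finitely many functions can be treated at once.

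\subsection{Amalgamation limits}
Let $\mathcal K$ be a class of finite graphs that has arbitrarily large members and is closed under isomorphisms and induced subgraphs. Let $\le$ be a reflexive, transitive, isomorphism-invariant relation on $\mathcal K$ that refines the induced subgraph relation. For a finite subset $A$ of an infinite graph $\struct{M}$, write $A\le\struct{M}$ if $A\le B$ for all finite $B$ with $A\subseteq B\subseteq\struct{M}$. We need this standard form of Fra\"{\i}ss\'e's theorem.

\begin{theorem}[{see \cite[Theorem~2.10]{Evans94} or \cite[Theorem~3.2]{EvansBonn}}]\label{thm:fraisse}
Assume the following for members of $\mathcal K$.
\begin{enumerate}[(a)]
\item We have $\varnothing\le B$ for all $B$. If $A\le B$ and $A\subseteq C\subseteq B$, then $A\le C$.
\item If $A\le B_1$, $A\le B_2$, and $B_1\cap B_2=A$, then $B_1\le D$ and $B_2\le D$ for some $D\in\mathcal K$.
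\end{enumerate}
Then there is a countably infinite graph $\struct{M}$, unique up to isomorphism, such that its age is $\mathcal K$, each of its finite subsets lies in some finite $A\le\struct{M}$, and whenever $A\le\struct{M}$ and $A\le B\in\mathcal K$, some embedding $f$ of $B$ fixes $A$ pointwise and has $f(B)\le\struct{M}$. Every isomorphism between finite sets $A,A'\le\struct{M}$ extends to an automorphism of $\struct{M}$.
\end{theorem}

\section{Controlled predimension classes}\label{sec:predimension}
Fix an irrational $\alpha>1$. For a finite graph $X$, and for $j\ge1$ and $n\ge0$, put
\begin{gather*}
  \delta(X)\coloneqq\alpha|X|-e(X),\\
  \eta(j)\coloneqq\min\Bigl\{\alpha-\frac ab : a\in\NN,\ 1\le b\le j,\ \frac ab<\alpha\Bigr\},
  \qquad
  F(n)\coloneqq\sum_{j=1}^n\eta(j).
\end{gather*}
The function $\eta$ is positive and non-increasing. Let $\mathcal C_\alpha$ be the class of finite graphs all of whose vertex sets $X$ satisfy $\delta(X)\ge F(|X|)$. In particular, $\delta\ge0$ on $\mathcal C_\alpha$. We use three immediate facts.
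\begin{enumerate}[(P1)]
\item $\delta(X\cup Y)+\delta(X\cap Y)\le\delta(X)+\delta(Y)$, with equality if no edge joins $X\setminus Y$ to $Y\setminus X$.
\item If $\delta(X)=\delta(Y)$, then $|X|=|Y|$ and $e(X)=e(Y)$, because $\alpha$ is irrational.
\item All finite forests and the triangle are in $\mathcal C_\alpha$. Indeed, their subsets satisfy $e(X)\le|X|$, and $F(n)\le(\alpha-1)n$ because $\eta(j)\le\alpha-1$.
\end{enumerate}

A finite subset $A$ of a graph $B$ is \emph{closed} in $B$, written $A\le B$, if
\[
  \delta(X\cap A)\le\delta(X)\qquad\text{for all finite }X\subseteq B .
\]
In this form, reflexivity, transitivity, and condition~(a) of \Cref{thm:fraisse} for $\mathcal C_\alpha$ are immediate. By (P1), we have $\delta(X\cap A)\le\delta(X)+\delta(A)-\delta(X\cup A)$, and therefore
\begin{equation}\label{eq:test}
  A\le B\iff\delta(A)\le\delta(Y)\text{ for all finite $Y$ with }A\subseteq Y\subseteq B .
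\end{equation}
By \eqref{eq:test} and (P2), our notion of closed set agrees with that of~\cite{BBHS}.

\subsection{Free amalgamation}
If $B_1\cap B_2=A$, the \emph{free amalgam} of $B_1$ and $B_2$ over $A$ is their union with no further edges.

\begin{lemma}[Amalgamation]\label[lemma]{lem:amalgam}
Let $B_1,B_2\in\mathcal C_\alpha$, and let $A=B_1\cap B_2$ be closed in both. Then the free amalgam $D$ is in $\mathcal C_\alpha$, and $B_1,B_2\le D$.
\end{lemma}

\begin{proof}
Let $X\subseteq D$, and put $X_1\coloneqq X\cap B_1$, $X_2\coloneqq X\cap B_2$, and $X_0\coloneqq X\cap A$. By (P1) and $A\le B_2$,
\[
  \delta(X)-\delta(X_1)=\delta(X_2)-\delta(X_0)\ge0 .
\]
So $B_1\le D$, and symmetrically $B_2\le D$.

To show $\delta(X)\ge F(|X|)$, we may assume $|X_2|\le|X_1|$. Put $x\coloneqq|X_1|$ and $y\coloneqq|X_2\setminus X_0|$, so that $y\le x$ and $|X|=x+y$. If $y=0$, then $X\subseteq B_1$ and we are done. Otherwise the displayed difference equals $y(\alpha-a/y)$ for some $a\in\NN$. It is non-negative and $\alpha$ is irrational, so it is at least $y\,\eta(y)$. Since $\eta$ is non-increasing,
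\[
  \delta(X)\ge F(x)+y\,\eta(y)\ge F(x)+\eta(x+1)+\cdots+\eta(x+y)=F(x+y).\qedhere
\]
\end{proof}

Let $\struct{M}_\alpha$ be the graph that \Cref{thm:fraisse} gives for $(\mathcal C_\alpha,\le)$.

\subsection{Closures}
Call the irrational number $\alpha>1$ \emph{admissible} if $F$ is unbounded. We assume this for the rest of the section. For a finite set $S\subseteq\struct{M}_\alpha$, let
\[
  d(S)\coloneqq\min\{\delta(X): S\subseteq X\subseteq\struct{M}_\alpha,\ X\text{ finite}\}.
\]
Only sets with $\delta(X)\le\delta(S)$ matter here. They satisfy $F(|X|)\le\alpha|S|$, so their size is bounded in terms of $|S|$. Hence $\delta$ takes finitely many values on them, and the minimum exists. We call any $X$ attaining it a \emph{closure} of $S$. By~\eqref{eq:test}, closures are closed in $\struct{M}_\alpha$. For tuples, $d$ and closures refer to the set of entries.

\begin{proposition}\label[proposition]{prop:categorical}
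For admissible $\alpha$, the graph $\struct{M}_\alpha$ is $\omega$-categorical.
\end{proposition}

\begin{proof}
Let $C$ be a closure of an $n$-tuple $\bar a$. Isomorphisms between finite closed sets extend to automorphisms, so the isomorphism type of $(C,\bar a)$ determines the orbit of $\bar a$. As $|C|$ is bounded in terms of $n$, there are finitely many such isomorphism types.
\end{proof}

\begin{lemma}[Linear growth]\label[lemma]{lem:linear}
Let $C$ be a closure of $S$. There is a constant $K$ with the following property. If $A\subseteq\struct{M}_\alpha$ is finite and $h_1,\ldots,h_m$ are automorphisms that map $S$ into $A$, then $A\cup h_1(C)\cup\cdots\cup h_m(C)$ has at most $K|A|$ vertices and at most $\alpha K|A|$ edges.
\end{lemma}

\begin{proof}
By minimality of $\delta(C)$ and (P2), there is $\gamma>0$ such that $\delta(X)\ge\delta(C)+\gamma$ whenever $S\subseteq X\subsetneq C$. Start with $W\coloneqq A$ and add the sets $h_i(C)$ to $W$ one at a time. If a step changes $W$, then $h_i(S)\subseteq W\cap h_i(C)\subsetneq h_i(C)$, and (P1) gives
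\[
  \delta(W\cup h_i(C))\le\delta(W)+\delta(h_i(C))-\delta(W\cap h_i(C))\le\delta(W)-\gamma .
\]
The value $\delta(W)$ is initially at most $\alpha|A|$ and is never negative. So at most $\alpha|A|/\gamma$ steps change $W$, and $K\coloneqq1+\alpha|C|/\gamma$ gives the bound on vertices. The bound on edges follows from $\delta(W)\ge0$.
\end{proof}

\subsection{Stability}

\begin{proposition}\label[proposition]{prop:stable}
For admissible $\alpha$, the graph $\struct{M}_\alpha$ is stable.
\end{proposition}

\begin{proof}
Suppose that tuples $\bar a_i,\bar b_i$ in $\struct{M}_\alpha$ satisfy~\eqref{eq:order}. By \Cref{prop:categorical} and Ramsey's theorem, we may assume that the tuples $(\bar a_i,\bar b_j)$ lie in one orbit $O$ for all $i<j$ and in one orbit $O'$ for all $i>j$. From this alone we prove $O=O'$, which contradicts~\eqref{eq:order}. The function $d$ is constant on orbits. Exchanging the two sequences if necessary, assume
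\[
  d(O)\le d(O').
\]

Fix $(\bar a,\bar b)\in O$ and a closure $C$ of it. For $i<j$, choose an automorphism $h_{ij}$ that maps $(\bar a,\bar b)$ to $(\bar a_i,\bar b_j)$. By \Cref{thm:ER}, after passing to a subsequence and renumbering, each of the functions $(i,j)\mapsto h_{ij}(c)$, for $c\in C$, is constant, left, right, or injective. We call the vertex $c$ by the same name.

\smallskip\noindent\emph{The closure splits.}
Apply \Cref{lem:linear} with $A$ the set of entries of $\bar a_0,\bar b_0,\ldots,\bar a_{n-1},\bar b_{n-1}$. It shows that the union of the sets $h_{ij}(C)$ with $i<j<n$ has $O(n)$ vertices and $O(n)$ edges. An injective vertex would have $\binom n2$ different images in this union. An edge from a left vertex $c$ to a right vertex $c'$ would give $\binom n2$ different ordered pairs $(h_{ij}(c),h_{ij}(c'))$ of adjacent vertices. Both are impossible for large $n$.

Let $L$ be the set of left or constant vertices, and $R$ the set of right or constant vertices. We have shown that $C=L\cup R$ and that every edge of $C$ lies within $L$ or within $R$. The entries of $\bar a$ are in $L$, since $h_{ij}(\bar a)$ does not depend on $j$. Likewise, the entries of $\bar b$ are in $R$.

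\smallskip\noindent\emph{The halves can be reordered.}
For each left vertex $c$, the vertices $h_{i,i+1}(c)$ are pairwise distinct. So for some $i>1$, the map $h_{i,i+1}$ sends no left vertex into the finite set $h_{01}(C)$. Define $g\colon C\to\struct{M}_\alpha$ to be $h_{i,i+1}$ on $L$ and $h_{01}$ on $R$; these maps agree on the constant vertices. Then $g$ preserves edges. It is injective on $L$ and on $R$, and by the choice of $i$ it is injective on $C$. Hence $\delta(g(C))\le\delta(C)$. Moreover, $g(\bar a,\bar b)=(\bar a_i,\bar b_1)\in O'$, so
\[
  d(O')\le\delta(g(C))\le\delta(C)=d(O)\le d(O').
\]
Equality holds throughout. Thus $g(C)$ is a closure of $(\bar a_i,\bar b_1)$ and has exactly as many edges as $C$. So $g$ is an isomorphism between finite closed sets and extends to an automorphism. This gives $O=O'$.
\end{proof}

\section{A continuum of distinct ages}\label{sec:ages}

\subsection{Explicit admissible parameters}
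Let $q_0\coloneqq2$ and $q_{k+1}\coloneqq2^{q_k^2}$. Then $q_k$ divides $q_{k+1}$, and $q_{k+1}\ge8q_k$. For a sequence $s\in\{0,1\}^\NN$, put
\[
  \alpha_s\coloneqq\frac32-\sum_{i=0}^\infty\frac{2-s_i}{q_{i+1}},
  \qquad
  \rho_k\coloneqq\frac32-\sum_{i<k}\frac{2-s_i}{q_{i+1}} .
\]
The number $\rho_k$ is an integer multiple of $1/q_k$ and depends only on $s_0,\ldots,s_{k-1}$. Comparison with a geometric series gives
\begin{equation}\label{eq:tail}
  0<\rho_k-\alpha_s<\frac{3}{q_{k+1}} .
\end{equation}
For $k=0$, this shows $1<\alpha_s<3/2$.

\begin{lemma}\label[lemma]{lem:admissible}
Every $\alpha_s$ is admissible.
\end{lemma}

\begin{proof}
Let $a/b\le\alpha_s$, with integers $a\ge0$ and $b\ge1$. Then $a/b<\rho_k$, so $\rho_k-a/b\ge1/(bq_k)$, and \eqref{eq:tail} yields
\[
  \alpha_s-\frac ab>\frac1{bq_k}-\frac3{q_{k+1}}\qquad\text{for every }k .
\]
For fixed $b$ and large $k$ the right-hand side is positive, so $\alpha_s$ is irrational. The inequality also gives $\eta(j)>1/(jq_k)-3/q_{k+1}$. Summing over $j\le q_{k+1}$, we obtain
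\[
  F(q_{k+1})>\frac{\ln q_{k+1}}{q_k}-3=q_k\ln2-3,
\]
which tends to infinity.
\end{proof}

\subsection{Switch graphs from trees}

\begin{lemma}[Switch lemma]\label[lemma]{lem:switch}
From rationals $1<u<v$ one can compute a finite graph $\struct{G}$ such that, for irrational $\alpha>1$, we have $\struct{G}\notin\mathcal C_\alpha$ if $\alpha\le u$, and $\struct{G}\in\mathcal C_\alpha$ if $\alpha\ge v$.
\end{lemma}

\begin{proof}
Take a path on $n\coloneqq\lceil3/(v-u)\rceil$ vertices, and attach $\lfloor(v-1)i\rfloor-\lfloor(v-1)(i-1)\rfloor$ new pendant vertices to its $i$th vertex. Let $T$ be the resulting tree and $A$ the set of new vertices, so that $|A|=\lfloor(v-1)n\rfloor\ge3$. Let $\struct{G}$ be the free amalgam of $m\coloneqq\lceil u|A|\rceil$ copies of $T$ over $A$. Then
\[
  e(\struct{G})=m(n-1+|A|)>m(vn-2)\ge m(un+1)\ge u(mn+|A|)=u|\struct{G}| .
\]
So for $\alpha\le u$ we have $\delta(\struct{G})<0$ and $\struct{G}\notin\mathcal C_\alpha$.

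Now let $\alpha\ge v$. Any $k\ge1$ consecutive vertices of the path span $k-1$ edges and have fewer than $(v-1)k+1$ neighbours in $A$. Adding them to $A$ creates fewer than $vk$ edges, and so increases $\delta$. Every $Y$ with $A\subseteq Y\subseteq T$ consists of $A$ and disjoint subpaths with no edges between them. Hence $\delta(Y)\ge\delta(A)$, and $A\le T$ by~\eqref{eq:test}. By (P3), we have $T\in\mathcal C_\alpha$. Add the copies of $T$ one at a time. By \Cref{lem:amalgam} and transitivity, the graph stays in $\mathcal C_\alpha$ and $A$ stays closed in it. Thus $\struct{G}\in\mathcal C_\alpha$.
\end{proof}

\begin{lemma}[Reading a bit]\label[lemma]{lem:bit}
From a word $w\in\{0,1\}^k$ one can compute a finite graph $\struct{G}_w$ such that, for every sequence $s$ that begins with $w$,
\[
  \struct{G}_w\in\mathcal C_{\alpha_s}\iff s_k=1 .
\]
\end{lemma}

\begin{proof}
The word $w$ determines $\rho_k$. Put $u\coloneqq\rho_k-2/q_{k+1}$ and $v\coloneqq\rho_k-3/(2q_{k+1})$. If $s_k=0$, then $1<\alpha_s<\rho_{k+1}=u$; in particular, $1<u<v$. If $s_k=1$, then \eqref{eq:tail} gives $\alpha_s>\rho_k-1/q_{k+1}-3/q_{k+2}>v$. Take the graph from \Cref{lem:switch}.
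\end{proof}

\begin{proof}[Proof of \Cref{thm:ages}]
Each $\struct{M}_{\alpha_s}$ is $\omega$-categorical and stable by \Cref{lem:admissible} and Propositions~\ref{prop:categorical} and~\ref{prop:stable}. If $s\ne s'$ and $w$ is their longest common prefix, then $\struct{G}_w$ lies in exactly one of the ages $\mathcal C_{\alpha_s}$ and $\mathcal C_{\alpha_{s'}}$.
\end{proof}

\section{Consequences for constraint satisfaction}\label{sec:csp}
The definable expansions $\struct{B}_{\alpha_s}$ are again stable and $\omega$-categorical. Any two distinct variables of a complete instance $\struct{X}_{\struct{G}}$ are constrained by one of two irreflexive relations. So, as observed in~\cite{BBHS}, the homomorphisms from $\struct{X}_{\struct{G}}$ to $\struct{B}_\alpha$ are exactly the embeddings of $\struct{G}$ into $\struct{M}_\alpha$. By \Cref{lem:bit}, whenever $s$ begins with $w\in\{0,1\}^k$,
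\begin{equation}\label{eq:read}
  \struct{X}_{\struct{G}_w}\in\CSP(\struct{B}_{\alpha_s})\iff s_k=1 .
\end{equation}

\begin{lemma}\label[lemma]{lem:degree}
The problem $\CSP(\struct{B}_{\alpha_s})$ is Turing equivalent to $s$.
\end{lemma}

\begin{proof}
By~\eqref{eq:read}, an oracle for the CSP yields the bits of $s$ one after another.

Conversely, $s$ allows us to approximate the irrational number $\alpha\coloneqq\alpha_s$ by~\eqref{eq:tail}, and hence to compute $\lfloor b\alpha\rfloor$ for every integer $b\ge1$. The inequality $\delta(X)\ge F(|X|)$ is equivalent to
\[
  e(X)\le\sum_{j=1}^{|X|}\ \max_{1\le b\le j}\frac{\lfloor b\alpha\rfloor}{b},
\]
so we can decide membership in $\mathcal C_\alpha$. An instance with $n$ variables maps to $\struct{B}_\alpha$ if and only if it maps to $\struct{X}_{\struct{G}}$ for some $\struct{G}\in\mathcal C_\alpha$ with at most $n$ vertices. This is a finite search.
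\end{proof}

\begin{proof}[Proof of \Cref{thm:undecidable}]
By~\eqref{eq:read}, the problems $\CSP(\struct{B}_{\alpha_s})$ are pairwise distinct. By \Cref{lem:degree}, they realise every Turing degree, and the decidable ones are those with computable $s$. There are only countably many decidable problems.
\end{proof}

\subsection{The time hierarchy and the graph reducts}

\begin{proof}[Proof of \Cref{thm:hierarchy}]
Effectively list all pairs $(Q_k,c_k)_{k\in\NN}$ of a deterministic machine and a positive integer. We define $s$ by recursion. Given $w=s_0\cdots s_{k-1}$, run $Q_k$ on $\struct{X}_{\struct{G}_w}$ for $c_k\,t(|\struct{G}_w|)$ steps. Put $s_k\coloneqq0$ if it has accepted, and $s_k\coloneqq1$ otherwise. Then $s$ is computable. Hence $\alpha_s$ is computable by~\eqref{eq:tail}, and $\CSP(\struct{B}_{\alpha_s})$ is decidable by \Cref{lem:degree}.

Suppose that a machine $Q$ solves this CSP on complete instances in time $O(t(n))$. For some $c$, it halts within $c\,t(n)$ steps on all complete instances with $n\ge1$ variables. Choose $k$ with $(Q,c)=(Q_k,c_k)$, and let $w=s_0\cdots s_{k-1}$. Then $Q$ accepts $\struct{X}_{\struct{G}_w}$ if and only if $s_k=0$, contrary to~\eqref{eq:read}.
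\end{proof}

\begin{proof}[Proof of \Cref{cor:regimes}]
Let $\alpha$ be given by \Cref{thm:hierarchy} for $t(n)=2^{2^n}$. Every problem in NP can be solved in time $2^{n^{O(1)}}$, so the decidable problem $\CSP(\struct{B}_\alpha)$ is not in NP.

Since $\alpha<3/2$, every non-empty finite $X\subseteq\struct{M}_\alpha$ satisfies $e(X)<\frac32|X|$ and thus has a vertex of degree at most $2$ in $X$. By induction, all such $X$ are $3$-colourable. By (P3), the graph $\struct{M}_\alpha$ contains a triangle. So $\CSP(\struct{M}_\alpha)$ is the $3$-colouring problem, which is NP-complete~\cite{GJS76}. The undecidable example comes from \Cref{thm:undecidable}.
\end{proof}

\section{Conclusion}
The non-dichotomy rests on two properties of Hrushovski's graphs. The linear growth of closures makes them stable, and free amalgams of trees make their ages sensitive to every bit of the parameter. Since the parameters are explicit, we also obtain a specific undecidable example, which the cardinality argument of~\cite{BBHS} does not provide: if $s$ is the characteristic sequence of the halting problem, then $\CSP(\struct{B}_{\alpha_s})$ is Turing equivalent to the halting problem.

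The reduction given by~\eqref{eq:read} is far from polynomial, because the graphs $\struct{G}_w$ grow very fast. Our argument therefore does not address the question, raised in~\cite{BBHS}, of whether a stable $\omega$-categorical template can have an NP-intermediate CSP.

\end{document}
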